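\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Per}{{\rm Per}_s}

\title[Nonlocal minimal cones and subadditivity]{Flatness of planar nonlocal minimal cones\\ by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Savin and Valdinoci that the $s$-minimal cones in $\R^2$ are half-planes for every $s\in(0,1)$. Cutting and pasting replaces the second variation: the energy needed to translate such a cone is finite, subadditive and homogeneous of degree $2-s>1$, hence zero.
\end{abstract}

\maketitle

\section{Introduction}

The study of minimizers of the fractional perimeter began with the work of Caffarelli, Roquejoffre and Savin~\cite{CRS}. Fix $s\in(0,1)$. The interaction of two measurable sets $A,B\subset\R^n$ is
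$$ L(A,B):=\int_A\int_B\frac{dy\,dx}{|x-y|^{n+s}},$$
and the $s$-perimeter of a set $E$, with complement $E^c$, in an open set $\Omega$ is
$$ \Per(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,\Omega\setminus E).$$
One calls $E$ {\it $s$-minimal} if, for every ball $\Omega$, this quantity is finite and cannot be lowered by changing $E$ inside $\Omega$. An {\it $s$-minimal cone} is an $s$-minimal set with $tE=E$ for all $t>0$. As usual, we identify sets that differ by a null set, and we exclude the cones $\varnothing$ and $\R^n$.

These cones are the blow-up limits of minimizers, so their classification governs the regularity theory. They are half-spaces when $n\le7$ and $s$ is close to $1$, by~\cite{CV}, and when $n=3$ and $s$ is close to $0$, by~\cite{T}. In the plane, Savin and Valdinoci~\cite{SV} settled the question for all $s$, and our aim is to give a simpler proof of their result.

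\begin{theorem}\label{THM}
For every $s\in(0,1)$, each $s$-minimal cone in $\R^2$ is a half-plane.
\end{theorem}

As explained in~\cite{SV}, this lowers the bound of~\cite{CRS} on the dimension of the singular set of a minimizer in $\R^n$ from $n-2$ to $n-3$.

The earlier proofs of Theorem~\ref{THM} known to us all have the same main step. One deforms space by a diffeomorphism that interpolates between a translation and the identity, and expands the energy to second order. In~\cite{SV} this is done for an extension problem in $\R^3_+$, and the strong maximum principle concludes the argument; see also~\cite{SV2,BV}. The most direct version is due to Cinti, Serra and Valdinoci~\cite{CSV}, who expand the $s$-perimeter itself.

We dispense with this step. Let $m(v)$ be the least energy needed to turn the cone $E$ into $E+v$ in an arbitrarily large disc, by a bounded modification. A translation by $2v$ can be carried out as two translations by $v$, one far inside the other. Together with scaling, this gives
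$$ 2^{2-s}\,m(v)=m(2v)\le 2\,m(v).$$
So $m(v)$ vanishes as soon as it is finite, and finiteness follows by simply cutting along a circle. On the other hand, $m(v)>0$ whenever neither of $E$ and $E+v$ contains the other. The argument involves no diffeomorphism, extension or maximum principle, and the kernel is never differentiated.

The only result we quote is the partial regularity theorem of~\cite{CRS}. It serves, as in~\cite{SV}, only to show that the cone has finitely many sectors. (The method of~\cite{CSV} does not need this fact, and it also gives quantitative results for stable sets, which we do not recover.) The comparison of $E$ with a translate and the final choice of $v$ come from~\cite{SV}. The lower bound~\eqref{cross} follows from an identity in Section~2 of~\cite{CRS}, and its use in this problem is due to~\cite{CSV}. The function $m$ is modelled on the Peierls barrier of Aubry--Mather theory~\cite{M}, for which a triangle inequality is classical. What appears to be new is that this inequality and scaling make the second-order estimate unnecessary.

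We show that $m$ vanishes in Section~\ref{S1}, and deduce Theorem~\ref{THM} in Section~\ref{S2}.

\section{Cut-and-paste estimates}\label{S1}

{\bf Notation.}
From now on $n=2$, all sets are measurable, and $B_r$ is the open disc of radius $r$ centered at the origin.

Let $E$ be $s$-minimal. A {\it competitor} for $E$ is a set $F$ such that the symmetric difference $E\triangle F$ is bounded. Its {\it cost} is
$$ c(E,F):=\Per(F,\Omega)-\Per(E,\Omega)\in[0,+\infty],$$
where $\Omega$ is any disc containing $E\triangle F$. The cost does not depend on $\Omega$. In particular, for $v\in\R^2$ the set $E+v$ is $s$-minimal and $c(E+v,F+v)=c(E,F)$. We define
$$ m_r(v):=\inf\big\{c(E,F)\,:\ F\text{ is a competitor for $E$ and }F=E+v\text{ in }B_r\big\}.$$
This is nondecreasing in $r$, and we put
$$ m(v):=\lim_{r\to\infty}m_r(v)\in[0,+\infty].$$

We first paste one competitor inside another.

\begin{lemma}\label{SUB}
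If $E$ is $s$-minimal, then $m(2v)\le2m(v)$ for all $v\in\R^2$.
\end{lemma}

\begin{proof}
We may assume that $m(v)$ is finite and consider only competitors of finite cost. Fix $r>0$, and let $G$ be a competitor for $E+v$ that equals $E+2v$ in $B_r$. Choose $\rho>r$ so that $G=E+v$ outside $B_\rho$. Given $R>\rho$, let $F$ be a competitor for $E$ that equals $E+v$ in $B_R$. Then
$$ H:=(G\cap B_\rho)\cup(F\setminus B_\rho)$$
is a competitor for $E$ that equals $E+2v$ in $B_r$.

In $B_R$ we have $H=G$ and $F=E+v$. Changing a set outside $B_R$ changes its $s$-perimeter in $B_\rho$ by at most $L(B_\rho,B_R^c)$. Therefore
\begin{align*}
m_r(2v)\le c(E,H)&=c(E,F)+\Per(H,B_\rho)-\Per(F,B_\rho)\\
&\le c(E,F)+c(E+v,G)+2L(B_\rho,B_R^c).
\end{align*}
We take the infimum over $F$ and then let $R\to\infty$. Since $\rho$ is fixed, the last term tends to zero, and we get
$$ m_r(2v)\le m(v)+c(E+v,G).$$
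By translation invariance, the infimum of $c(E+v,G)$ over $G$ is at most $m_{r+|v|}(v)\le m(v)$. Hence $m_r(2v)\le 2m(v)$ for every $r$.
\end{proof}

Next we exchange pieces of two sets. Let $E$ and $F$ have finite $s$-perimeter in a disc $\Omega$, let $U\subset\Omega$, and put
$$ E':=(F\cap U)\cup(E\setminus U),\qquad F':=(E\cap U)\cup(F\setminus U).$$
Then, with $w:=\chi_F-\chi_E$,
\begin{equation}\label{swap}
\begin{split}
&\Per(E',\Omega)+\Per(F',\Omega)-\Per(E,\Omega)-\Per(F,\Omega)\\
&\qquad=2\int_U\int_{U^c}\frac{w(x)\,w(y)}{|x-y|^{2+s}}\,dy\,dx.
\end{split}
\end{equation}
Indeed, $\Per(E,\Omega)$ is the integral of $(\chi_E(x)-\chi_E(y))^2|x-y|^{-2-s}$ over the unordered pairs $\{x,y\}$ that meet $\Omega$. The pairs contained in $U$ or in $U^c$ cancel on the left of~\eqref{swap}. For $x\in U$ and $y\in U^c$ we use
$$ (a'-b)^2+(a-b')^2-(a-b)^2-(a'-b')^2=2(a'-a)(b'-b),$$
where $a,b$ are the values of $\chi_E$ at $x,y$, and $a',b'$ are those of $\chi_F$. This also shows that the integrand in~\eqref{swap} has integrable negative part.

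\begin{lemma}\label{FIN}
If $E$ is $s$-minimal and $\partial E$ is a finite union of rays, then $m(v)<+\infty$ for all $v\in\R^2$.
\end{lemma}

\begin{proof}
Let $D:=E\triangle(E+v)$. Every point of $D$ lies within distance $|v|$ of $\partial E$, so $D$ is covered by finitely many strips. Since $1<1+s<2$, the function $|z|^{-1-s}$ is integrable both near the origin of $\R^2$ and at infinity along a strip. Hence there is a constant $C$, depending on $E$, $v$ and $s$, such that
$$ |D\cap B_T|\le CT\quad\text{and}\quad\int_D\frac{dy}{|x-y|^{1+s}}\le C\qquad\text{for all }T>0,\ x\in\R^2.$$

We apply~\eqref{swap} with $F=E+v$ and $U=\Omega=B_r$. The left side is $c(E,E')+c(E+v,F')$, where the first term is at least $m_r(v)$ and the second is nonnegative. As $|w|=\chi_D$, we obtain
$$ m_r(v)\le 2L(D\cap B_r,\,D\setminus B_r).$$
A pair $(x,y)$ contributes to the right side only when $|x|<r\le|y|$, that is, for $r$ in an interval of length at most $|x-y|$. Thus
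$$ \frac1T\int_0^T m_r(v)\,dr\le\frac2T\int_{D\cap B_T}\int_D\frac{dy\,dx}{|x-y|^{1+s}}\le 2C^2.$$
The left side tends to $m(v)$ as $T\to\infty$.
\end{proof}

\begin{corollary}\label{ZERO}
If $E$ is an $s$-minimal cone bounded by finitely many rays, then $m(v)=0$ for all $v\in\R^2$.
\end{corollary}

\begin{proof}
Since $2E=E$, the map $F\mapsto2F$ is a bijection from the competitors defining $m_r(v)$ to those defining $m_{2r}(2v)$, and it multiplies costs by $2^{2-s}$. So Lemma~\ref{SUB} gives
$$ 2^{2-s}m(v)=m(2v)\le2m(v).$$
Here $2^{2-s}>2$, and $0\le m(v)<+\infty$ by Lemma~\ref{FIN}.
\end{proof}

\section{Proof of Theorem~\ref{THM}}\label{S2}

Let $E\subset\R^2$ be an $s$-minimal cone. We normalize $E$ as in~\cite{CRS}, so that $x\in\partial E$ exactly when both $E$ and $E^c$ have positive measure in every disc around $x$. Theorems~2.4 and~10.4 of~\cite{CRS} state that the boundary of an $s$-minimal set in $\R^n$ is a $C^{1,\alpha}$ hypersurface near each of its points, except for a closed set of Hausdorff dimension at most $n-2$. Each ray of $\partial E$ therefore contains a regular point, so other rays of $\partial E$ cannot accumulate at it. By compactness there are finitely many rays, and they divide the plane into sectors lying alternately in $E$ and in $E^c$.

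Suppose that $E$ is not a half-plane. Then some sector has opening less than $\pi$, and after replacing $E$ by $E^c$ if necessary, it lies in $E$. Take a segment joining its two sides away from the vertex. Let $p$ be its midpoint, and let $v$ be parallel to the segment and slightly longer than half of it. Then $p$ is interior to $E$, while $p\pm v$ are interior to $E^c$. Consequently there are small discs
$$ A^-\subset E\setminus(E+v)\qquad\text{and}\qquad A^+\subset(E+v)\setminus E,$$
centered at $p$ and $p+v$ respectively. Fix $r$ so that $B_r$ contains both.

Let $F$ be any competitor for $E$ that equals $E+v$ in $B_r$. We apply~\eqref{swap} in a large disc with $U=F\setminus E$, so that $E'=E\cup F$ and $F'=E\cap F$. Both are competitors for $E$, and so they have nonnegative cost. This gives
\begin{equation}\label{cross}
\begin{split}
c(E,F)&=c(E,E\cup F)+c(E,E\cap F)+2L(F\setminus E,\,E\setminus F)\\
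&\ge2L(A^+,A^-).
\end{split}
\end{equation}
Hence $m(v)\ge m_r(v)\ge2L(A^+,A^-)>0$, contrary to Corollary~\ref{ZERO}. \qed

\end{document}
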